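\documentclass[11pt,letterpaper,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ep}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oo}{[\![}
\newcommand{\cc}{]\!]}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dg}{\overline{d_{\g}}}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of stability]{A short proof of stability for
Maurer-Cartan elements and for fixed points of Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stability, $L_\infty$-algebra, Kuranishi map, Dirac geometry.}

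\begin{document}

\begin{abstract}
Singh and Zambon found a cohomological condition under which the Maurer-Cartan
elements of an $L_\infty$-algebra near a given one can be gauged into a
subalgebra. We derive their theorem from one linear identity and one fixed point
equation. The same argument yields their stability criterion for fixed points of
Dirac structures directly from the axioms of a Courant algebroid, with no
$L_\infty$-algebra and no gauge transformation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A stability problem asks whether a solution of a system of equations survives
when the system is perturbed. A nondegenerate zero of a vector field does. A zero
of a bivector field usually does not, since there are more equations than
unknowns. If the bivector field is required to remain Poisson, however, the
equations satisfy relations, and a cohomology group measures whether these
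relations account for the excess.

This note gives short proofs of two results of this kind, both due to Singh and
Zambon \cite{SZ}. The first is their main theorem \cite[theorem 2.1]{SZ}. Its
analytic hypotheses are suppressed here and listed before theorem \ref{thm:main}.

\begin{thm*}
Let $W$ be a subalgebra of finite codimension in an $L_\infty[1]$-algebra $V$,
and let $Q\in W$ be a Maurer-Cartan element with
$$H^0(V/W,\overline{\mu_1^Q})=0.$$
Then every Maurer-Cartan element of $V$ near $Q$ is carried into $W$ by a family
of gauge transformations, parametrized by the small cocycles of degree $-1$ in
$V/W$.
\end{thm*}

The proof in \cite{SZ} rests on that of Singh \cite[theorem 3.20]{Si}, which
follows a method of Dufour-Wade \cite{DW}. One constructs a family of nonlinear
maps expressing the relations, shows that they are all injective on one
neighborhood of zero in a complement to the cocycles, and shows by transversality
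that the perturbed gauge orbits meet this neighborhood.

Two observations make these steps unnecessary. First, by the fundamental theorem
of calculus, the Maurer-Cartan equation for $X$ implies a \emph{linear} relation
$\partial_X\overline X=0$ for the class $\overline X\in V/W$, whatever the number
of multibrackets. Second, given a linear relation, the one-line identity
\eqref{eq:key} exhibits the solutions as the preimage of the space of cocycles
under a map close to the identity. It only remains to invert that map.

The argument also settles a point of interpretation. The existence of the family
follows from the hypotheses exactly as printed in \cite{SZ}. For its smoothness,
the continuity of the gauge action must be understood to include a first
derivative. The proof in \cite{SZ} tacitly does so, and example \ref{ex:C0} shows
that smoothness can fail otherwise.

\bigskip
The second result is \cite[theorem 5.7]{SZ}, on \emph{Dirac structures}
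\cite{Cou} in \emph{Courant algebroids} \cite{LWX}. It extends the criterion of
Crainic-Fernandes \cite{CF} for zeros of Poisson structures, and is stated in
full as theorem \ref{thm:dirac}.

\begin{thm*}
Let $p$ be a fixed point of a Dirac structure $A$ in a Courant algebroid $E$ with
anchor $\rho$. Put $\g=A_p$ and $\h=(\ker\rho_p)^\perp$. If
$$H^2\left(\frac{\wedge^\bullet\g^*}{\wedge^\bullet\h^\circ},\dg\right)=0,$$
then every Dirac structure near $A$ has a fixed point near $p$ on the same leaf
of $E$.
\end{thm*}

In \cite{SZ} this is deduced from the first theorem. That route requires the
$L_\infty[1]$-algebra of $A$, a suitable subalgebra, the identification of its
gauge flows with automorphisms of $E$, and a translation back to points of the
leaf \cite[\S 3.3, \S 4, \S 5, appendix A]{SZ}. We use none of these: the linear
relation is the fact that the anchor preserves brackets.

\bigskip
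Several of our ingredients come from earlier work. Lemma \ref{lem:key} is a
parametrized form of the stability of zeros of Crainic-Sch\"atz-Struchiner
\cite[proposition 4.4]{CSS}, which they prove by transversality and a degree
argument. Our proof of it uses instead the classical map of Kuranishi \cite{Ku};
see \cite{Ge,DM} for related uses of homotopy operators. The map $s$ in the proof
of theorem \ref{thm:main}, the computation of its derivative, and the comparison
of $X$ with its component in $W$ are taken from \cite{SZ}. The relation used in
\S\ref{sec:dirac} appears for Lie algebroids in \cite[\S 2]{Si}; what we add to
it is a frame in which the anchor is skew-symmetric.

\section{Background on $L_\infty[1]$-algebras}

This section fixes notation, which agrees with that of \cite{SZ}. Complex vector
spaces are regarded as real ones.

\begin{defi}[\cite{LS}]
An \emph{$L_\infty[1]$-algebra} is a graded vector space $V=\bigoplus_iV^i$ with
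graded symmetric multilinear maps $\mu_k\colon V^{\times k}\to V$ of degree $1$,
for $k\geq1$, such that
$$\sum_{i=1}^m\ \sum_{\tau\in Sh(i,m-i)}\epsilon(\tau)\,
\mu_{m-i+1}\big(\mu_i(v_{\tau(1)},\dots,v_{\tau(i)}),
v_{\tau(i+1)},\dots,v_{\tau(m)}\big)=0$$
for all $m\geq 1$ and homogeneous $v_1,\dots,v_m$, where $\epsilon(\tau)$ is the
Koszul sign. A \emph{subalgebra} is a graded subspace closed under all $\mu_k$.
\end{defi}

Throughout, only finitely many $\mu_k$ are nonzero. For $X\in V^0$ put
$$F(X)=\sum_{k\geq1}\frac1{k!}\,\mu_k(X,\dots,X),\qquad
\mu_1^X=\sum_{k\geq0}\frac1{k!}\,\mu_{k+1}(X,\dots,X,\,\cdot\,).$$
Since the $\mu_k$ are symmetric on $V^0$, for $X,Y\in V^0$ there is an identity
of polynomials in $\tau$
\begin{equation}\label{eq:dF}
\frac{d}{d\tau}F(X+\tau Y)=\mu_1^{X+\tau Y}(Y).
\end{equation}

One calls $Q\in V^0$ a \emph{Maurer-Cartan element} if $F(Q)=0$. In this case
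$\mu_1^Q$ squares to zero. If moreover $Q$ lies in a subalgebra $W$, then
$\mu_1^Q$ induces a differential $\overline{\mu_1^Q}$ on $V/W$. We write
$\overline v$ for the class of $v$ modulo $W$.

\begin{defi}
Suppose that $V^0$ is a locally convex space, and let $Q\in V^0$,
$\xi\in V^{-1}$. If the problem
\begin{equation}\label{eq:gauge}
\frac{d}{d\tau}Q_\tau=\mu_1^{Q_\tau}(\xi),\qquad Q_0=Q
\end{equation}
has exactly one solution on $[0,1]$, the \emph{gauge transform} of $Q$ by $\xi$
is $Q^\xi:=Q_1$.
\end{defi}

\section{Main theorem for $L_\infty[1]$-algebras}\label{sec:main}

In this section we prove \cite[theorem 2.1]{SZ}. Its setting consists of:
\medskip

\begin{mdframed}
\begin{itemize}
\item[i)] an $L_\infty[1]$-algebra $V$ with finitely many nonzero multibrackets,
and locally convex topologies on $V^{-1},V^0,V^1$,
\item[ii)] a subalgebra $W$, with $W^i$ closed and of finite codimension in $V^i$
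for $i=-1,0,1$,
\item[iii)] linear sections $\sigma_i\colon V^i/W^i\to V^i$ of the projections,
for $i=-1,0$,
\item[iv)] an element $Q\in W^0$ with $F(Q)=0$,
\end{itemize}
subject to the following conditions:
\begin{itemize}
\item[a)] each $\mu_k\colon (V^0)^{\times k}\to V^1$ is continuous,
\item[b)] for $Q'\in V^0$ and $x$ in a convex open neighborhood $U$ of
$0\in V^{-1}/W^{-1}$, the element $(Q')^{\sigma_{-1}(x)}$ is defined and is
continuous in $(Q',x)$, and its class
$$s_{Q'}(x):=\overline{(Q')^{\sigma_{-1}(x)}}\in V^0/W^0$$
is smooth in $x$,
\item[c)] for $x\in U$, we have $F(Q')=0$ if and only if
$F\big((Q')^{\sigma_{-1}(x)}\big)=0$.
\end{itemize}
\end{mdframed}
\medskip

We say that b) holds \emph{in the $C^1$ sense} if the derivative $D_xs_{Q'}$ is
also continuous at the point $(Q',x)=(Q,0)$.

\begin{thm}\label{thm:main}
In this setting, suppose that
$$H^0(V/W,\overline{\mu_1^Q})=0.$$
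Then there are open neighborhoods $\mathcal U$ of $Q$ in $V^0$ and $Z$ of $0$ in
$$\ker\big(\overline{\mu_1^Q}\colon V^{-1}/W^{-1}\to V^0/W^0\big)$$
such that every Maurer-Cartan element $Q'\in\mathcal U$ admits an injective map
$\gamma\colon Z\to U$ with
$$(Q')^{\sigma_{-1}(x)}\in W^0\quad\text{for all }x\in I:=\gamma(Z).$$
When b) holds in the $C^1$ sense, $\gamma$ can be taken to be a smooth embedding.
\end{thm}

\begin{remark}
The $C^1$ sense of b) is the one used in the proof of \cite[theorem 2.1]{SZ},
where transversality is passed from $s_Q$ to $s_{Q'}$ (called
$\mathrm{ev}_{Q'}$ there). By example \ref{ex:C0}, no proof of smoothness can do
without it.
\end{remark}

We have to find zeros of $s_{Q'}$. The idea is that a homotopy operator splits
the equation $s_{Q'}(x)=0$ in two: one half is a fixed point equation for $x$,
and the other half is then forced by a linear relation. We record this as a
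lemma, in order to use it again in \S\ref{sec:dirac}.

\begin{lemma}\label{lem:key}
Let $C^{-1}\xrightarrow{\partial}C^0\xrightarrow{\partial}C^1$ be an exact
sequence of finite-dimensional vector spaces, $U\subset C^{-1}$ an open
neighborhood of $0$, and $T$ a topological space with a base point $o$. Let
$s_t(x)\in C^0$ and $\delta_t(x)\in\Hom(C^0,C^1)$ be continuous in
$(t,x)\in T\times U$, with each $s_t$ smooth, and suppose that
\begin{itemize}
\item[A)] $s_o(0)=0$ and $D_0s_o=\partial$,
\item[B)] $\delta_o(0)=\partial$,
\item[C)] $\delta_t(x)\,s_t(x)=0$ for all $(t,x)$.
\end{itemize}
Then there is an open neighborhood $Z$ of $0$ in $\ker\partial\subset C^{-1}$
such that every $t$ near $o$ admits an injective map $\gamma_t\colon Z\to U$ with
$s_t\circ\gamma_t=0$. If $D_xs_t$ is continuous at $(o,0)$, then $\gamma_t$ can
be taken to be a smooth embedding.
\end{lemma}

\begin{proof}
By exactness there are linear maps
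$C^1\xrightarrow{h}C^0\xrightarrow{h}C^{-1}$ with $\partial h+h\partial=\id$ on
$C^0$. In particular $\partial h\partial=\partial$ on $C^{-1}$. Put
$f_t(x)=h\big(s_t(x)-\partial x\big)$. By C),
\begin{equation}\label{eq:key}
\partial\big(x+f_t(x)\big)\;=\;\partial h\,s_t(x)\;=\;
\big(\partial h+h\,\delta_t(x)\big)\,s_t(x).
\end{equation}
Fix a norm on $C^{-1}$. By B) the operator $\partial h+h\,\delta_t(x)$ is the
identity at $(o,0)$, and by A) we have $f_o(0)=0$ and $D_0f_o=0$. So let
$B\subset U$ be a closed ball about $0$ of sufficiently small radius $r$. Then
$$\partial h+h\,\delta_t(x)\ \text{ is invertible and }\ |f_t(x)|<r/2
\qquad\text{for all }x\in B,$$
first for $t=o$ and hence, $B$ being compact, for all $t$ near $o$.

Let $Z=\{z\in\ker\partial:|z|<r/2\}$. For $z\in Z$ the map $x\mapsto z-f_t(x)$
sends $B$ into its interior, so by Brouwer's theorem it has a fixed point
$x=\gamma_t(z)$. Thus $x+f_t(x)=z$. This shows that $\gamma_t$ is injective, and
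that the left side of \eqref{eq:key} vanishes at $x$. Therefore $s_t(x)=0$.

If $D_xs_t$ is continuous at $(o,0)$, we may also arrange that
$\|D_xf_t\|\leq1/2$ on $B$ for $t$ near $o$. Then $\id+f_t$ is injective on $B$
and has invertible derivative. It is thus a diffeomorphism of the interior of $B$
onto an open set, and $\gamma_t$ is the restriction of its inverse to $Z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $C^i=V^i/W^i$ and $\partial=\overline{\mu_1^Q}$. For $X\in V^0$ define a
linear map $\partial_X\colon C^0\to C^1$ by
$$\partial_X(y)=\int_0^1
\overline{\mu_1^{X-\tau\sigma_0(\overline X)}\big(\sigma_0(y)\big)}\;d\tau .$$
The integrand is a polynomial in $\tau$ whose coefficients are continuous in $X$,
by ii) and a). Hence $\partial_X$ is continuous in $X$.

We apply lemma \ref{lem:key} to the set $T\subset V^0$ of Maurer-Cartan elements,
with $o=Q$ and
$$s_{Q'}(x)=\overline X,\qquad \delta_{Q'}(x)=\partial_X,\qquad
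\text{where }X=(Q')^{\sigma_{-1}(x)}.$$
These maps have the required regularity by b), so three properties remain.
\begin{itemize}
\item[A)] Let $x\in U$, and let $Q_\tau$ solve \eqref{eq:gauge} for
$\xi=\sigma_{-1}(x)$. Rescaling time gives $Q^{\tau\xi}=Q_\tau$, so
$s_Q(\tau x)=\overline{Q_\tau}$ for $\tau\in[0,1]$. At $\tau=0$ this has value
$\overline Q=0$ and derivative $\partial x$.
\item[B)] Since $\overline Q=0$, we have $\partial_Q=\partial$.
\item[C)] By \eqref{eq:dF},
$$\partial_X\overline X=\overline{F(X)}-
\overline{F\big(X-\sigma_0(\overline X)\big)}.$$
The first term vanishes by c). The second vanishes because
$X-\sigma_0(\overline X)$ lies in the subalgebra $W$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
Of condition a) we used only that the $\mu_k$ are continuous modulo $W^1$. This
also holds when, modulo $W^1$, they factor through the quotient of $V^0$ by a
closed subspace of finite codimension. So the proof covers the variant of the
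theorem given by \cite[remark 2.3, lemma 2.4]{SZ}.
\end{remark}

\section{Background on Dirac structures and their fixed points}

We collect the notions which enter the statement of the second theorem.

\subsection{Courant algebroids}

\begin{defi}
A \emph{Courant algebroid} is a vector bundle $E\to M$ with a nondegenerate
symmetric pairing $\la\cdot,\cdot\ra$, a bundle map $\rho\colon E\to TM$ and a
bilinear bracket on $\Gamma(E)$, such that for all sections $e,e',e''$ and
functions $f$:
\begin{itemize}
\item[C1)] $\oo e,\cdot\,\cc$ is a derivation of the bracket,
\item[C2)] $\rho\oo e,e'\cc=[\rho(e),\rho(e')]$,
\item[C3)] $\oo e,fe'\cc=f\oo e,e'\cc+(\rho(e)f)\,e'$,
\item[C4)] $\rho(e)\la e',e''\ra=\la\oo e,e'\cc,e''\ra+\la e',\oo e,e''\cc\ra$,
\item[C5)] $\oo e,e\cc=\frac12\rho^*d\la e,e\ra$.
\end{itemize}
Here $\rho^*\colon T^*M\to E$ is given by $\la\rho^*df,e\ra=\rho(e)f$.
\end{defi}

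We need two standard consequences:
\begin{equation}\label{eq:courant}
\rho\rho^*=0,\qquad \oo e,\rho^*df\cc=\rho^*d(\rho(e)f).
\end{equation}
For the first, C2), C5) and polarization give $\rho\rho^*d\la e,e'\ra=0$, and one
replaces $e'$ by $fe'$. For the second, C4) and C2) give
$\la\oo e,\rho^*df\cc,e'\ra=\rho(e')\rho(e)f$.

The \emph{leaves} of $E$ are the maximal connected immersed submanifolds
$N\subset M$ with $T_qN=\rho(E_q)$ for all $q\in N$. They partition $M$.

\subsection{Dirac structures}

\begin{defi}
A \emph{Dirac structure} is a subbundle $A=A^\perp$ of $E$ whose sections are
closed under the bracket. A \emph{fixed point} of $A$ is a point $p$ with
$\rho(A_p)=0$.
\end{defi}

We view Dirac structures as sections of the Grassmann bundle of $E$, with the
topology of $C^1$ convergence on compact sets. Every Dirac structure $A$ has an
isotropic complement. Indeed, given any complement $K_0$, define
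$\lambda\colon K_0\to A$ by $\la\lambda k,k'\ra=\la k,k'\ra$ for $k,k'\in K_0$,
and take $\{k-\frac12\lambda k:k\in K_0\}$.

\subsection{The complex of a fixed point}

Let $p$ be a fixed point of $A$. For $a\in\Gamma(A)$ and $e\in\Gamma(E)$, axiom
C3) shows that $\oo a,e\cc_p$ depends on $e$ only through $e_p$. The bracket is
skew-symmetric on $\Gamma(A)$ by C5), so it induces a Lie bracket on $\g:=A_p$.
Put
$$\h:=(\ker\rho_p)^\perp=\rho^*(T_p^*M)\ \subset\ A_p^\perp=\g.$$
Evaluating \eqref{eq:courant} at $p$ gives
\begin{equation}\label{eq:ideal}
[a_p,\rho^*d_pf]=\rho^*d_p(\rho(a)f)\qquad\text{for }a\in\Gamma(A).
\end{equation}
Hence $\h$ is an ideal, and the Chevalley-Eilenberg differential induces a
differential $\dg$ on $\wedge^\bullet\g^*/\wedge^\bullet\h^\circ$, where
$\h^\circ\subset\g^*$ is the annihilator of $\h$.

A form of degree $k\geq1$ lies in $\wedge^k\h^\circ$ exactly when it vanishes
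whenever its last argument is in $\h$. Restricting the last argument to $\h$
therefore identifies the quotient complex in degrees $1$ and $2$ with the first
two terms of
\begin{equation}\label{eq:complex}
\h^*\longrightarrow
\{\omega\in\Hom(\g,\h^*):\omega(u)(u)=0\ \ \forall u\in\h\}
\longrightarrow\Hom(\wedge^2\g,\h^*),
\end{equation}
and embeds its degree $3$ part in the last term. Writing
$(a\cdot x)(u)=-x([a,u])$ for $a\in\g$, $x\in\h^*$, $u\in\h$, the differentials
become
\begin{equation}\label{eq:CE}
(\dg x)(a)=a\cdot x,\qquad
(\dg\omega)(a,b)=a\cdot\omega(b)-b\cdot\omega(a)-\omega([a,b]).
\end{equation}

\section{An application: Fixed points of Dirac structures}\label{sec:dirac}

We now obtain \cite[theorem 5.7]{SZ} from lemma \ref{lem:key}.

\begin{thm}\label{thm:dirac}
Let $p$ be a fixed point of a Dirac structure $A\subset E$, with $\g$ and $\h$ as
above, and suppose that
$$H^2\left(\frac{\wedge^\bullet\g^*}{\wedge^\bullet\h^\circ},\dg\right)=0.$$
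Let $\widetilde N$ be a neighborhood of $p$ in the leaf $N$ of $E$ through $p$.
Then for every Dirac structure $L$ in some $C^1$-neighborhood of $A$, the fixed
points of $L$ contain a nonempty submanifold of $\widetilde N$ of dimension
$$\dim\ker\left(\dg\colon\frac{\g^*}{\h^\circ}\to
\frac{\wedge^2\g^*}{\wedge^2\h^\circ}\right).$$
\end{thm}

The map whose zeros we seek is the anchor of $L$. We write it in a chart and a
frame chosen so that it takes values in the middle term of \eqref{eq:complex}.

\begin{proof}
\emph{The chart.} Choose functions $f_u$ on $M$, linear in $u\in\h$, with
$f_u(p)=0$ and $\rho^*d_pf_u=u$. Since $\rho^*$ induces an isomorphism
$T_p^*N\to\h$, these functions identify an open neighborhood $U$ of $p$ in
$\widetilde N$ with a neighborhood of $0$ in $\h^*$, in such a way that
$f_u(x)=x(u)$.

\smallskip
\emph{The frame.} Extend each $a\in\g$ to a section $\tilde a$ of $E$, linearly
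in $a$, taking $\tilde u=\rho^*df_u$ for $u\in\h$. Fix an isotropic complement
$K$ of $A$, and let $a^L$ be the projection of $\tilde a$ to $L$ along $K$. Since
$a^A_p=a$, there are a neighborhood of $p$ in $M$ and a neighborhood $T$ of $A$
in the space of Dirac structures such that, for all $L\in T$, the map
$a\mapsto a^L$ is defined and trivializes $L$ over the former. We shrink $U$ to
lie inside it. Define $c^L_x\colon\wedge^2\g\to\g$ by
$$\oo a^L,b^L\cc_x=\big(c^L_x(a,b)\big)^L_x,$$
so that $c^A_0$ is the bracket of $\g$. The vector field $\rho(a^L)$ is tangent
to $N$, and in our chart it is a map $X^L_a\colon U\to\h^*$.

\smallskip
\emph{The two maps.} For $L\in T$ and $x\in U$ put
\begin{align*}
s_L(x)(a)&=X^L_a(x),\\
\big(\delta_L(x)\,\omega\big)(a,b)&=
D_xX^L_b\big(\omega(a)\big)-D_xX^L_a\big(\omega(b)\big)
-\omega\big(c^L_x(a,b)\big).
\end{align*}
The zeros of $s_L$ are the fixed points of $L$ in $U$. Each of $s_L(x)$,
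$D_xs_L$ and $\delta_L(x)$ is a continuous function of the $1$-jet of $L$ at $x$,
hence of $(L,x)$. For $u\in\h$, the sections $u^L\in\Gamma(L)$ and
$\tilde u-u^L\in\Gamma(K)$ are isotropic, and so is $\tilde u$ by
\eqref{eq:courant}. Therefore
$$s_L(x)(u)(u)=\big(\rho(u^L)f_u\big)(x)=\la u^L,\tilde u\ra_x=0,$$
which says that $s_L(x)$ lies in the middle term of \eqref{eq:complex}.

The sequence \eqref{eq:complex} is exact by hypothesis, and remains so when the
sign of its first map is changed. We check the conditions of lemma \ref{lem:key}
for the resulting sequence, with $o=A$.
\begin{itemize}
\item[A)] We have $s_A(0)=0$ since $p$ is a fixed point. By \eqref{eq:ideal}, the
restrictions to $N$ of $\rho(a^A)f_u$ and $f_{[a,u]}$ have the same differential
at $p$. This means that $D_0X^A_a(y)=-a\cdot y$, that is, $D_0s_A=-\dg$.
\item[B)] Substituting $D_0X^A_a(y)=-a\cdot y$ in the definition of
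$\delta_A(0)$ gives the second formula in \eqref{eq:CE}.
\item[C)] The value of $\delta_L(x)\,s_L(x)$ on $(a,b)$ is
$[\rho(a^L),\rho(b^L)]_x-\rho\oo a^L,b^L\cc_x$, which is zero by C2).
\end{itemize}
For $L$ near $A$ the lemma provides a smooth embedding $\gamma_L\colon Z\to U$,
and its image is the required submanifold.
\end{proof}

\section{Examples}

We end with two examples which delimit the hypotheses. Neither is used in the
proofs above.

\begin{ep}[Smoothness requires the $C^1$ sense of b)]\label{ex:C0}
Let $V^{-1}=\RR^2$, let $V^0=C^\infty(\RR^2)$ with the topology of uniform
convergence on compact sets, and let all other $V^i$ vanish. As the only nonzero
bracket take the directional derivative $\mu_2(f,\xi)=\mu_2(\xi,f)=\xi(f)$. This
is an $L_\infty[1]$-algebra, because constant vector fields commute. Let
$W=W^0=\{f:f(0)=0\}$.

A solution $f_\tau$ of \eqref{eq:gauge} has $f_\tau(y-\tau\xi)$ independent of
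$\tau$, so gauge transformations are translations: $f^\xi=f(\,\cdot+\xi)$.
Conditions a), b), c) hold, and $s_f=f$. For the coordinate function $Q=x_2$, the
map $\overline{\mu_1^Q}\colon\RR^2\to\RR$ is onto. Hence
$H^0(V/W,\overline{\mu_1^Q})=0$ and the kernel is a line.

Given $\varepsilon>0$, let $\Gamma$ be the graph of a continuous, nowhere
differentiable function $\RR\to[-\varepsilon,\varepsilon]$. Choose smooth
functions $\chi_\pm\colon\RR^2\to[0,\varepsilon]$ which are positive exactly on
the open regions above and below $\Gamma$, respectively. Choose a smooth
$\beta\colon\RR\to[0,1]$ equal to $0$ on $[-\varepsilon,\varepsilon]$ and to $1$
outside $[-2\varepsilon,2\varepsilon]$. Then
$$Q'=\beta(x_2)\,x_2+\chi_+-\chi_-$$
is a Maurer-Cartan element with $|Q'-Q|\leq3\varepsilon$, and $(Q')^x\in W^0$
exactly when $x\in\Gamma$. So there is a one-parameter family of solutions, as
theorem \ref{thm:main} asserts. But every smooth curve in $\Gamma$ is constant,
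since its first coordinate cannot have a nonzero derivative at any point.
\end{ep}

The statement of \cite[theorem 5.7]{SZ} assumes that the pairing has split
signature, and \cite[remark 5.10]{SZ} asks whether this is needed. The condition
$A=A^\perp$ already forces split signature, which is why it is absent from
theorem \ref{thm:dirac}. If one requires only that $A$ be maximal isotropic, the
theorem fails.

\begin{ep}[Non-split signature]
Let $M=\RR$, and let $E=TM\oplus\RR e\oplus T^*M$ be the product of the standard
Courant algebroid with the abelian Lie algebra $\RR e$, where
$\la\partial_x,dx\ra=\la e,e\ra=1$. For $c\in\RR$, the line bundle $L_c$ spanned
by
$$dx+c\,e-\tfrac12c^2\,\partial_x$$
is maximal isotropic, and it is involutive by C3) and C5). Every point is a fixed
point of $L_0$, with $\g=\h$ of dimension one, so the cohomological condition
holds trivially. For $c\neq0$, however, $L_c$ has no fixed point.
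\end{ep}

\end{document}
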